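\documentclass[a4paper,UKenglish,numberwithinsect,cleveref]{lipics-v2021}
\usepackage{mathtools}
\usepackage{stmaryrd}

\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\renewcommand{\AA}{{\mathfrak A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FO}{{\rm FO}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\ta}{\mathbf a}
\newcommand{\tz}{\mathbf z}
\newcommand*{\ext}[1]{[\![ #1 ]\!]}
\newcommand{\Inf}{\bigsqcap}
\newcommand{\Sup}{\bigsqcup}
\newcommand{\meet}{\sqcap}
\newcommand{\join}{\sqcup}
\newcommand{\pspace}{\textsc{Pspace}}

\title{Zero-One Laws in Semiring Semantics by Erasing Facts}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\nolinenumbers
\hideLIPIcs

\begin{document}
\maketitle

\begin{abstract}
Grädel, Helal, Naaf and Wilke proved a 0-1 law for first-order logic on random interpretations in finite and infinite lattice semirings. They showed that the only almost sure valuations of sentences are $0$, $1$, and the infimum $\eps$ of the positive values.

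We give a short proof that treats finite and infinite lattices together. Erase a random constant fraction of the positive and negative facts of a random structure. An almost surely true sentence has valuation $1$ if it survives this erasure, and $\eps$ if it does not. The proof consists of the classical 0-1 law and one elementary lemma about meets and joins. It needs no polynomials, no semiring-valued extension properties, and no irreducibility assumption on the lattice. We also give short proofs that the almost sure valuation is \pspace-complete and that the natural semiring has a 0-1 law.
\end{abstract}

\section{Introduction}

In semiring semantics, the facts of a structure carry values from a commutative semiring $K$, and a sentence receives a value by reading disjunction as addition and conjunction as multiplication \cite{GT}. Lattice semirings, whose operations are join and meet, are a basic case. They include the Boolean semiring, finite chains of access levels, and the real unit interval with maximum and minimum. This paper is about the value that a sentence takes when the facts and their values are random.

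We first recall the Boolean situation. Fix a finite relational vocabulary $\sigma$ and a probability $q_R\in(0,1)$ for each $R\in\sigma$. In a \emph{random $\sigma$-structure} on $[n]=\{0,\dots,n-1\}$, each atom $R\ta$ is true with probability $q_R$, independently of all others. Throughout the paper, \emph{almost surely} means with probability $1-O(c^n)$ for some constant $c<1$. The following is due to Glebskii et al.\ \cite{GKLT} and Fagin \cite{Fagin}.

\begin{theorem}\label{classical}
Each sentence of $\FO(\sigma)$ is almost surely true or almost surely false in random $\sigma$-structures. Which case occurs does not depend on the probabilities $q_R$.
\end{theorem}

Grädel, Helal, Naaf and Wilke \cite{GHNW} extended this law to semiring semantics. Their main result divides the sentences into three classes $\Phi_0,\Phi_1,\Phi_\eps$, whose almost sure valuations in a lattice semiring are $0$, $1$, and the infimum $\eps$ of the positive values. This is their Corollary~6.2 for finite lattices and Corollaries~8.10 and~8.11 for infinite ones. Their proof rewrites a formula with excluding quantifiers, associates a polynomial with it, and shows by induction that the polynomial gives the right value in interpretations with a $K$-valued extension property. Infinite lattices require a second extension property and a second, approximate version of the induction.

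Badia, Caicedo and Noguera \cite{BCN} have a short proof that almost sure values \emph{exist} in finitely valued logics. They introduce one relation for each relation symbol and truth value, and apply Oberschelp's 0-1 law for parametric classes. This translation needs finitely many values and does not tell which of them occur. They study that question, and logics with values in $[0,1]$, by separate arguments.

\medskip
Why should there be just three values, however large the lattice is? Our answer is to ask two Boolean questions about a sentence $\psi$. Is it almost surely true? If so, can it still be verified after each fact has been erased with some constant probability $q$? Both are first-order questions about a random structure, so \cref{classical} answers them, and \emph{the second answer does not depend on $q$}. We are therefore free to choose the erased facts by their values. If $\psi$ survives erasure, we erase all facts of value other than $1$, and see that $\psi$ has value $1$. If it does not, we erase the facts of value at most $\delta$, and see that $\psi$ has value at most $\delta$, however small $\delta$ is.

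This is the whole argument (\cref{sandwich} and \cref{main}). It gives both laws of \cite{GHNW} for lattice semirings, with exponential convergence. For infinite lattices it also removes the hypothesis of 0-1-irreducibility. Since \cref{classical} is itself a special case of the result, we include its standard proof, so that the laws for lattice semirings rest on no cited theorem.

The ingredients have precedents. Evaluation with erased facts is Kleene's strong three-valued logic \cite{Kleene}. Questions about a semiring have been reduced to Boolean or three-valued ones by separating homomorphisms in work on elementary equivalence, games and preservation theorems \cite{GM,BGM,BDGP}. Our \cref{sandwich} plays a similar role. It is the form for first-order formulae of a classical fact about lattice terms, which underlies the join-primeness of the generators of a free lattice \cite{Whitman,FJN}. Our contribution is to combine it with the independence statement in \cref{classical}.

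\section{Semiring semantics}

Let $\tau$ be a finite, non-empty vocabulary of relation symbols of positive arity. Formulae of $\FO(\tau)$ may use equality and are in negation normal form. Let $(K,+,\cdot,0,1)$ be a commutative semiring with $0\ne1$, and put $K^+=K\setminus\{0\}$.

A \emph{$K$-interpretation} $\pi$ on a finite universe $A$ gives values in $K$ to all atoms $\alpha=R\ta$ over $A$ and to their negations. As in \cite{GHNW}, exactly one of $\pi(\alpha)$ and $\pi(\neg\alpha)$ must be non-zero. We call this non-zero value the \emph{weight} $w(\alpha)$. Thus $\pi$ amounts to a pair $(\AA,w)$, where $\AA$ is the $\tau$-structure in which the literals of non-zero value are true.

The value $\pi\ext\phi$ of a formula, with its free variables instantiated in $A$, is defined by induction from the values of the literals. Equalities and inequalities have value $1$ if true and $0$ if false, and
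\begin{align*}
\pi\ext{\phi\lor\theta}&=\pi\ext\phi+\pi\ext\theta, &
\pi\ext{\exists x\,\phi(x)}&=\sum\nolimits_{a\in A}\pi\ext{\phi(a)},\\
\pi\ext{\phi\land\theta}&=\pi\ext\phi\cdot\pi\ext\theta, &
\pi\ext{\forall x\,\phi(x)}&=\prod\nolimits_{a\in A}\pi\ext{\phi(a)}.
\end{align*}
A \emph{lattice semiring} is a bounded distributive lattice $(K,\join,\meet,0,1)$. The empty join is $0$ and the empty meet is $1$.

\section{Random semiring interpretations}\label{sec:random}

Fix a probability measure $p$ on $K^+$. A \emph{random $K$-interpretation} $\pi=(\AA,w)$ on $[n]$ consists of a random $\tau$-structure $\AA$ and weights that are drawn from $p$, independently of each other and of $\AA$. We write $\mu_{n,p}$ for its distribution.

For lattice semirings we adopt the standing assumptions of \cite{GHNW}: all sets $[a,b]\cap K^+$ are measurable, and $p[x=1]>0$.\footnote{No further measurability is needed. Each time we show that something holds almost surely, it holds on a measurable event of probability $1-O(c^n)$.} We will use without comment that finitely many almost sure events almost surely hold together.

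\section{Extension properties}

We need extension properties only for ordinary structures, and only in the following standard argument, which uses Fagin's extension axioms \cite{Fagin}.

\begin{proof}[Proof of \cref{classical}]
Say that a $\sigma$-structure has the \emph{$k$-extension property} if the following holds for all $m<k$ and all distinct elements $a_1,\dots,a_m$. Every assignment of truth values to the relational atoms in $a_1,\dots,a_m,y$ that contain $y$ is realised by some $y=b\notin\{a_1,\dots,a_m\}$.

For a fixed tuple and assignment, the $n-m$ candidates $b$ involve disjoint sets of atoms. They therefore succeed independently, each with probability at least some $r>0$ that does not depend on $n$. By a union bound, the property fails with probability $O(n^k(1-r)^{n-k})$, so it holds almost surely.

Between two structures with the property, a partial isomorphism with fewer than $k$ points extends to any further point of either structure. By induction on formulae, a partial isomorphism with $m\le k$ points thus preserves all formulae of quantifier rank at most $k-m$. Hence a sentence of quantifier rank $k$ has the same truth value in all structures with the $k$-extension property. This truth value makes no reference to the $q_R$.
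\end{proof}

\section{First-order formulae and erased facts}

Let $G$ be a set of atoms over $A$. We regard the atoms in $G$ as \emph{kept} and the others as \emph{erased}. Neither an erased atom nor its negation may be used to verify a formula. This can be expressed in classical first-order logic.

\begin{Definition}
Let $\tau^*$ extend $\tau$ by a new symbol $R^*$ of the same arity for each $R\in\tau$. Let $(\AA,G)$ be the $\tau^*$-expansion of $\AA$ in which $R^*\ta$ holds exactly when $R\ta\in G$. For $\phi\in\FO(\tau)$, obtain $\phi^*\in\FO(\tau^*)$ by replacing its relational literals as follows:
\[
R\tz\ \mapsto\ R\tz\land R^*\tz,\qquad\qquad \neg R\tz\ \mapsto\ \neg R\tz\land R^*\tz .
\]
\end{Definition}

If nothing is erased, then $\phi^*$ says the same as $\phi$. In general, the truth value of $\phi^*$ bounds the semiring value of $\phi$ from one side.

\begin{lemma}\label{sandwich}
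Let $\pi=(\AA,w)$ be an interpretation in a lattice semiring, $G$ a set of atoms, and $\phi$ an instantiated formula.
\begin{enumerate}[(a)]
\item If $(\AA,G)\models\phi^*$, then $\pi\ext\phi\ge\Inf_{\alpha\in G}w(\alpha)$.
\item If $(\AA,G)\not\models\phi^*$, then $\pi\ext\phi\le\Sup_{\alpha\notin G}w(\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the two bounds $s$ and $t$, and use induction on $\phi$. A true equality or inequality has value $1\ge s$, and a false one has value $0\le t$. Let $\phi$ be $\alpha$ or $\neg\alpha$. If $\phi^*$ is true, the value of $\phi$ is $w(\alpha)$ with $\alpha\in G$. If $\phi^*$ is false, the value is either $0$, or $w(\alpha)$ with $\alpha\notin G$.

The value of a disjunction or existential formula $\phi$ is a join. If $\phi^*$ is true, one term of the join is at least $s$, and otherwise all terms are at most $t$. The value of a conjunction or universal formula $\phi$ is a meet. If $\phi^*$ is true, all terms are at least $s$, and otherwise one term is at most $t$.
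\end{proof}

We can now define the three classes without mentioning a semiring.

\begin{Definition}
By \cref{classical} for $\tau$ and $\tau^*$, each sentence $\psi\in\FO(\tau)$ lies in exactly one of the following classes:
\begin{itemize}
\item $\psi\in\Phi_0$ if $\psi$ is almost surely false;
\item $\psi\in\Phi_1$ if $\psi$ and $\psi^*$ are both almost surely true;
\item $\psi\in\Phi_\eps$ if $\psi$ is almost surely true and $\psi^*$ is almost surely false.
\end{itemize}
\end{Definition}

\begin{example}\label{three}
Clearly $\exists x\,(x\ne x)\in\Phi_0$ and $\exists x\,(x=x)\in\Phi_1$. For any $R\in\tau$, the tautology $\chi=\forall x\,(Rx\dots x\lor\neg Rx\dots x)$ is in $\Phi_\eps$, because $\chi^*$ is equivalent to $\forall x\,R^*x\dots x$.
\end{example}

\section{The 0-1 law for lattice semirings}

The main theorem follows by applying \cref{sandwich} to three choices of $G$.

\begin{theorem}\label{main}
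Let $K$ be a finite or infinite lattice semiring, and let $\pi=(\AA,w)$ be a random $K$-interpretation with $p[x=1]>0$.
\begin{enumerate}[(1)]
\item If $\psi\in\Phi_0$, then almost surely $\pi\ext\psi=0$.
\item If $\psi\in\Phi_1$, then almost surely $\pi\ext\psi=1$.
\item If $\psi\in\Phi_\eps$ and $\delta\in K$ satisfies $p[x\le\delta]>0$, then almost surely $\Inf_\alpha w(\alpha)\le\pi\ext\psi\le\delta$, where $\alpha$ ranges over all atoms over $[n]$.
\end{enumerate}
\end{theorem}

\begin{proof}
First keep all atoms. Then $\psi^*$ says the same as $\psi$, so \cref{sandwich} gives (1) and the lower bound in (3).

For the other two claims, we keep the atoms whose weights lie in a set $X\subseteq K^+$, that is, $G=\{\alpha:w(\alpha)\in X\}$. If $0<p(X)<1$, then $(\AA,G)$ is a random $\tau^*$-structure with $q_{R^*}=p(X)$. By \cref{classical}, the almost sure truth value of $\psi^*$ in $(\AA,G)$ is the same for all such $X$.

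For (2), take $X=\{1\}$. Almost surely $(\AA,G)\models\psi^*$. This also holds if $p(X)=1$, since then nothing is erased and $\psi$ is almost surely true. By \cref{sandwich}(a), $\pi\ext\psi=1$.

For the upper bound in (3), we may assume $\delta\ne1$. Take $X=\{x:x\not\le\delta\}$. Then $p(X)>0$ because $1\in X$, and $p(X)<1$ by the choice of $\delta$. Hence almost surely $(\AA,G)\not\models\psi^*$. All erased weights are at most $\delta$, so \cref{sandwich}(b) gives $\pi\ext\psi\le\delta$.
\end{proof}

\begin{corollary}[0-1 law for finite lattice semirings]\label{finite}
Let $K$ be a finite lattice semiring, let $p$ be positive on every element of $K^+$, and put $\eps_K=\Inf K^+$. The sentences in $\Phi_0$, $\Phi_1$ and $\Phi_\eps$ almost surely evaluate to $0$, $1$ and $\eps_K$, respectively. Hence $\mu_{n,p}[\pi\ext\psi=j]$ tends to $0$ or $1$ exponentially fast for every sentence $\psi$ and every $j\in K$, and the set of almost sure valuations is $\{0,1,\eps_K\}$.
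\end{corollary}

\begin{proof}
For $\psi\in\Phi_\eps$, apply \cref{main}(3) to each of the finitely many $\delta\in K^+$. Since all weights are at least $\eps_K$, almost surely $\eps_K\le\pi\ext\psi\le\Inf K^+=\eps_K$. Parts (1) and (2) cover the other sentences, and all three values occur by \cref{three}.
\end{proof}

Notice that $\eps_K=0$ needs no separate treatment, and that distributivity was never used.

\section{Complexity}

Grandjean \cite{Grandjean} proved that, for every fixed finite relational vocabulary, the set of almost surely true first-order sentences is \pspace-complete. This includes the language of pure equality. Since $\psi^*$ is only a constant factor longer than $\psi$, we need no new algorithm to obtain the following results of \cite[Corollary~7.2 and Theorem~7.3]{GHNW}.

\begin{corollary}
For $K$ and $p$ as in \cref{finite}, verifying the almost sure valuation of a sentence is \pspace-complete. If $|K|\ge3$, so is deciding between $1$ and $\eps_K$ for an almost surely true sentence.
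\end{corollary}

\begin{proof}
Running Grandjean's algorithm on $\psi$ and $\psi^*$ determines the class of $\psi$. For hardness we use the disjunction with $\chi$ from \cite{GHNW}. Let $\theta$ be a sentence of pure equality, so that $\theta^*=\theta$. If $\theta$ is almost surely true, then $\theta$ and $\theta\lor\chi$ are in $\Phi_1$. Otherwise $\theta\in\Phi_0$ and $\theta\lor\chi\in\Phi_\eps$.
\end{proof}

\section{The 0-1 law for infinite lattice semirings}

In an infinite lattice, the value of a sentence may approach $\eps$ without reaching it. For this reason \cite{GHNW} states the law in terms of closed, open and half-open intervals. It remains to put \cref{main} into that form.

\begin{Definition}
Let $\eps\in K$ satisfy $p[x\ge\eps]=1$.\footnote{In \cite[Definition~8.1]{GHNW} this condition is stated in words after each of the two cases. It is used in the present form in the proof of their Corollary~8.10.} The measure $p$ is \emph{$\eps$-bounded} if it is
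\begin{itemize}
\item \emph{weakly $\eps$-bounded}, meaning that $p[x=\eps]>0$, or
\item \emph{strictly $\eps$-bounded}, meaning that it is not weakly $\eps'$-bounded for any $\eps'$, and $p[x\le\delta]>0$ for all $\delta>\eps$.
\end{itemize}
An element $j\in K$ is an \emph{almost sure valuation} of $\psi$ if $\{j\}=\bigcap_i J_i$ for intervals $J_0\supseteq J_1\supseteq\cdots$ that each satisfy $\lim_{n\to\infty}\mu_{n,p}[\pi\ext\psi\in J_i]=1$.
\end{Definition}

\begin{corollary}[0-1 law for infinite lattice semirings]\label{infinite}
Let $K$ be a lattice semiring and let $p$ be $\eps$-bounded. For every sentence $\psi$ and every interval $J$, the probability $\mu_{n,p}[\pi\ext\psi\in J]$ tends to $0$ or $1$ exponentially fast. The limit is $1$ only if $J$ contains $0$, $1$, $\eps$, or an interval $(\eps,\delta)$ with $\delta>\eps$. The only possible almost sure valuations of sentences in $\Phi_0$, $\Phi_1$ and $\Phi_\eps$ are $0$, $1$ and $\eps$, respectively.
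\end{corollary}

\begin{proof}
Write $v=\pi\ext\psi$. All claims are immediate when $v$ almost surely equals the stated value, so let $\psi\in\Phi_\eps$. We distinguish the same cases as \cite{GHNW}. By \cref{main}(3), almost surely $v\ge\eps$. The same statement gives $v\le\eps$ if $p$ is weakly $\eps$-bounded, and also if $p$ is strictly $\eps$-bounded and $\eps=\delta\meet\delta'$ for some $\delta,\delta'>\eps$.

In the remaining case, $p$ is strictly $\eps$-bounded and $D=(\eps,1]$ is closed under meets. With probability $1$ all weights lie in $D$, and so does their meet. Thus, for each $\delta\in D$,
\[
\eps<v\le\delta\quad\text{almost surely.}\tag{$*$}
\]
Further, $D$ has no least element $\gamma$, as otherwise $p$ would be weakly $\gamma$-bounded. It follows that for each $c\in K$, almost surely
\[
v\le c\iff\eps<c\qquad\text{and}\qquad c\le v\iff c\le\eps .
\]
Indeed, the first equivalence and the implication from $c\le\eps$ to $c\le v$ are immediate from $(*)$. If $c\not\le\eps$, then $c\join\eps$ lies in $D$ and is not its least element. So $c\not\le\delta$ for some $\delta\in D$, and $(*)$ gives $c\not\le v$.

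In particular, almost surely $v\ne c$, so it does not matter whether an interval includes its endpoints. An interval $J$ from $a$ to $b$ almost surely contains $v$ if $a\le\eps<b$, and almost surely misses $v$ otherwise. In the first case $(\eps,b)\subseteq J$.

Finally, let $\{j\}=\bigcap_iJ_i$ for intervals with endpoints $a_i\le\eps<b_i$. Suppose that $j\not\le\eps$. Since $D$ is closed under meets and has no least element, there is a $\delta$ with $\eps<\delta<j\join\eps$. As $j\join\eps\le b_i$, this $\delta$ lies in every $J_i$. Then $\delta=j$ and so $j\join\eps=\delta$, a contradiction. Hence $j\le\eps<b_i$, which puts $\eps$ into every $J_i$, and $j=\eps$.
\end{proof}

The proof shows that the almost sure valuation exists, except possibly in the last case. There it exists whenever $\eps$ is the infimum of countably many $\delta_i\in D$, as witnessed by $J_i=[\eps,\delta_0\meet\dots\meet\delta_i]$. This covers all countable lattices and all chains of real numbers.

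\section{Absorptive semirings}

A semiring is \emph{absorptive} if $a+ab=a$ for all $a,b$. It is then ordered by $a\le b\Leftrightarrow a+b=b$. Addition is the join, $1$ is the greatest element, and multiplication is monotone with $ab\le a$. In \cite[Section~9]{GHNW}, results are transferred to such semirings by comparison with a lattice. Our proof applies directly.

\begin{proposition}
Let $K$ be absorptive and let $p$ satisfy the standing assumptions of \cref{sec:random}. Then parts (1) and (2) of \cref{main} hold. For $\psi\in\Phi_\eps$, almost surely $\gamma\le\pi\ext\psi\le\delta$ whenever $\gamma\cdot\gamma=\gamma$, $p[x\ge\gamma]=1$ and $p[x\le\delta]>0$.
\end{proposition}

\begin{proof}
The proof of \cref{sandwich}(b) uses only that sums are joins and that a product lies below each factor. The proof of (a) works for any lower bound $s$ of the kept weights with $s\cdot s=s$. Now repeat the proof of \cref{main}, with $s=1$ for (2) and $s=\gamma$ for the lower bound.
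\end{proof}

\section{The natural semiring}

In $(\N,+,\cdot,0,1)$ there is no collapse to three values. The 0-1 law is proved in \cite[Corollary~10.11]{GHNW} with strong extension properties and $\infty$-expressions. It also follows from \cref{classical}, if we truncate the values and add counting to the translation of \cite{BCN}.

\begin{theorem}
Let $p$ be any probability distribution on $\N\setminus\{0\}$ and let $\psi$ be a sentence. Either $\pi\ext\psi=j$ almost surely for some $j\in\N$, or $\pi\ext\psi>j$ almost surely for each $j\in\N$.
\end{theorem}

\begin{proof}
Fix $m\ge1$ and call $\min(v,m)$ the \emph{truncation} of $v$. We generate the truncated weights by independent random relations $R_1,\dots,R_{m-1}$ for each $R\in\tau$. Let $R_i\ta$ hold with probability $p[x>i\mid x\ge i]$, read as $0$ if $p[x\ge i]=0$. The least $i$ for which $R_i\ta$ fails, or $m$ if there is none, is distributed as the truncation of $w(R\ta)$. Relations of probability $0$ or $1$ are replaced by false or true.

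The truncation of a sum or product is determined by how many arguments have each truncated value, counted up to $m$. This is because $m$ non-zero summands already reach $m$, as do $m$ factors greater than $1$ when no factor is $0$. First-order logic can count up to $m$. By induction on $\phi$, there are therefore classical formulae $\phi_0,\dots,\phi_m$ in the relations $R$ and $R_i$ such that $\phi_j$ says that $\pi\ext\phi$ has truncation $j$.

By \cref{classical}, exactly one of $\psi_0,\dots,\psi_m$ is almost surely true. If for some $m$ this is $\psi_j$ with $j<m$, then almost surely $\pi\ext\psi=j$. Otherwise, for each $m$, almost surely $\pi\ext\psi\ge m$.
\end{proof}

\section{Conclusion}

The almost sure valuation of a sentence $\psi$ in a lattice semiring is determined by the classical almost sure truth values of $\psi$ and $\psi^*$. There are only three outcomes because the classical 0-1 law cannot distinguish one constant erasure probability from another. We have considered only sentences. The polynomials of \cite{GHNW} also describe formulae with free variables, and their $\infty$-expressions give a syntactic description of the sentences with finite positive valuation in $\N$. The 0-1 laws need neither description.

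\Cref{sandwich} involves no randomness, so it remains available when the probabilities depend on $n$. In such models, bounds on the value of $\psi$ follow from the classical behaviour of $\psi^*$ at the corresponding erasure rates.

\begin{thebibliography}{99}

\bibitem{BCN}
G.~Badia, X.~Caicedo, and C.~Noguera.
Asymptotic truth-value laws in many-valued logics.
\emph{Journal of Symbolic Logic}, 90(4), 2025. arXiv:2306.13904.

\bibitem{BDGP}
S.~Brinke, A.~Dawar, E.~Grädel, and B.~Pago.
Preservation theorems in semiring semantics.
In \emph{ICALP 2026}. arXiv:2605.10829.

\bibitem{BGM}
S.~Brinke, E.~Grädel, and L.~Mrkonji\'c.
Ehrenfeucht--Fra\"{\i}ss\'e games in semiring semantics.
In \emph{CSL 2024}. arXiv:2308.04910.

\bibitem{Fagin}
R.~Fagin.
Probabilities on finite models.
\emph{Journal of Symbolic Logic}, 41(1):50--58, 1976.

\bibitem{FJN}
R.~Freese, J.~Je\v{z}ek, and J.~B. Nation.
\emph{Free Lattices}.
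American Mathematical Society, 1995.

\bibitem{GKLT}
Y.~Glebskii, D.~Kogan, M.~Liogon'kii, and V.~Talanov.
Range and degree of realizability of formulas in the restricted predicate calculus.
\emph{Cybernetics}, 5:142--154, 1969.

\bibitem{GHNW}
E.~Grädel, H.~Helal, M.~Naaf, and R.~Wilke.
Zero-one laws and almost sure valuations of first-order logic in semiring semantics.
In \emph{LICS 2022}. Numbering follows arXiv:2203.03425.

\bibitem{GM}
E.~Grädel and L.~Mrkonji\'c.
Elementary equivalence versus isomorphism in semiring semantics.
In \emph{ICALP 2021}. arXiv:2102.05473.

\bibitem{GT}
E.~Grädel and V.~Tannen.
Provenance analysis and semiring semantics for first-order logic.
arXiv:2412.07986, 2024.

\bibitem{Grandjean}
E.~Grandjean.
Complexity of the first-order theory of almost all finite structures.
\emph{Information and Control}, 57:180--204, 1983.

\bibitem{Kleene}
S.~C. Kleene.
\emph{Introduction to Metamathematics}.
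North-Holland, 1952.

\bibitem{Whitman}
P.~M. Whitman.
Free lattices.
\emph{Annals of Mathematics}, 42:325--330, 1941.

\end{thebibliography}

\end{document}
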